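# Which symmetric Zee models are ruled out?

Claude

*Autonomous unpublished manuscript*

**Abstract.** A symmetry makes the Zee model predictive, but Wolfenstein's $Z_2$ is excluded by data. We classify all Abelian symmetries of the lepton Yukawa couplings, with no added fields. Apart from trivially excluded cases there are 21 models, with 3, 4, 6, 8 or 10 neutrino parameters. Ten of them obey the Zee–Wolfenstein mass sum rule. Exactly four models with at most four parameters are compatible with the $3\sigma$ ranges of the data. They share a new form of mass matrix, which reproduces both mass splittings and all three angles within $1\sigma$. The solution has normal ordering, $\sum m_\nu=0.060$ eV and $\delta=0$, a value near the edge of the allowed range. A $Z_3$ version with five real parameters fits all six oscillation parameters within $1\sigma$, with $\delta=\pi$.

---

Oscillation experiments now determine two mass splittings and three mixing angles to a few percent or better [1,2]. They favor the normal ordering, and in $\Lambda$CDM cosmology the mass sum is below 0.064 eV at 95% C.L. [3]. A mass model with fewer than five parameters is therefore severely tested.

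Zee [4] generates neutrino masses at one loop with a second Higgs doublet and a charged singlet. The general model fits the data but does not predict the masses or angles [5]. Wolfenstein's flavor-blind $Z_2$ [6] leaves three parameters. This version conflicts with solar data [7], and He [8] excluded it at $3\sigma$. He proposed instead a five-parameter matrix based on dominance of the tau mass, which requires inverted ordering [8,9].

Three flavor-dependent symmetries are the closest precedents for our work. The $Z_4$ model of Babu and Julio [10] has four parameters and inverted ordering. The $Z_2$ model of Ref. [11] has six parameters and quasi-degenerate masses. Nomura and Yagyu [12] obtained fits with flavor-dependent $U(1)$ charges for the right-handed leptons, a model with eight parameters in our counting. They found no fit when the lepton doublets have different charges. Modular and non-invertible selection rules have also been used [13], and are outside our scope.

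In this paper we treat all Abelian symmetries together. We show that the Babu–Julio model and five other four-parameter models are excluded, and that the Nomura–Yagyu model needs $\sum m_\nu\gtrsim0.1$ eV. We then exhibit four new four-parameter models that survive. To our knowledge they are the first Abelian Zee models shown to satisfy the cosmological bound above. We work at one loop throughout.

The scalars are two doublets $\phi_{1,2}$ of hypercharge $-1/2$ and a singlet $h$ of hypercharge 1. With $SU(2)$ contractions understood,

$$-\mathcal L=L_i\,(Y_1\phi_1+Y_2\phi_2)_{ij}\,e^c_j+f_{ij}L_iL_j\,h+\mu_h\,\phi_1\phi_2\,h+{\rm h.c.},\qquad f^T=-f. \tag{1}$$

Let $v_a=\langle\phi_a\rangle\neq0$, $N_a=v_aY_a$ and $t=|v_2/v_1|^2$. The charged lepton mass matrix is $m=N_1+N_2$, and we write $H=mm^\dagger$. The doublet with no vacuum value couples through $v_1^*Y_2-v_2^*Y_1\propto N_2-tN_1$. In any lepton basis, the standard one-loop result [4,8] is then

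$$M=\kappa\,(Kf-fK^T),\qquad K=(N_2-tN_1)\,m^\dagger . \tag{2}$$

Here $|\kappa|\sim\sin2\theta_Z\,\ln(M_2^2/M_1^2)/(16\pi^2v\sqrt t)$, where $v=174$ GeV, and $\theta_Z$ and $M_{1,2}$ are the mixing angle and masses of the charged scalars. If only $f_{12}$ is nonzero,

$$M=\kappa f_{12}\begin{pmatrix}-2K_{12}&K_{11}-K_{22}&-K_{32}\\ K_{11}-K_{22}&2K_{21}&K_{31}\\ -K_{32}&K_{31}&0\end{pmatrix}. \tag{3}$$

We take the solar parameters from JUNO [2] and the others from NuFIT 6.1 with atmospheric data [1]. For normal ordering,

$$\begin{aligned}
&\Delta m^2_{21}=(7.388\pm0.078)\times10^{-5}\ {\rm eV}^2,\qquad \Delta m^2_{31}=(2.51\pm0.02)\times10^{-3}\ {\rm eV}^2,\\
&s^2_{12}=0.3036\pm0.0064,\quad s^2_{13}=0.02248^{+0.00055}_{-0.00059},\quad s^2_{23}=0.470^{+0.017}_{-0.014},\quad \delta=(212^{+26}_{-36})^\circ .
\end{aligned}\tag{4}$$

The $3\sigma$ ranges include $0.0206<s_{13}^2<0.0242$, $0.435\le s_{23}^2\le0.584$ and $125^\circ\le\delta\le365^\circ$. With $V$ the mixing matrix, the $3\sigma$ ranges imply

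$$0.405<|V_{\tau3}|^2<0.554,\qquad \Delta m^2_{21}/\Delta m^2_{31}<0.033 . \tag{5}$$

For inverted ordering, $s_{13}^2<0.0245$, $s_{23}^2\ge0.439$ and $203^\circ\le\delta\le335^\circ$. Thus inverted ordering with conserved CP is excluded; a later fit [14] disfavors it at more than $4.3\sigma$. As in Ref. [8], we call a model ruled out if it cannot place all observables within their $3\sigma$ ranges at once.

The five-parameter matrix of Ref. [8] no longer passes this test. It has rank two and $M_{\tau\tau}=0$. For $m_1=0$ this means $m_2|V_{\tau2}|^2=m_3|V_{\tau3}|^2$, which contradicts Eq. (5). For $m_3=0$ it requires $|V_{\tau1}|>|V_{\tau2}|$, so that $\tan\theta_{23}<s_{13}(c_{12}+s_{12})/(c_{12}-s_{12})$ (compare Ref. [10]). With $s_{12}^2<0.323$ this gives $s_{23}^2<0.43$.

We now list the symmetric models. We impose an Abelian group on the dimension-four terms, allow soft breaking in the scalar potential, and keep every allowed lepton coupling. We require $\det m\ne0$ and $f\ne0$, and omit the unrestricted Zee model. Models related by field redefinitions, including $\phi_1\leftrightarrow\phi_2$, are identified. Abelian textures for two Higgs doublets were classified in Ref. [15]. Here they must be combined with $f$, so we give a direct derivation.

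Call a set of lepton doublets with equal charge a *sector*. Through each $\phi_a$, a field $e^c$ couples to at most one sector. If it couples to two different sectors we call it a *link*. Their charges then differ by $q$, the charge difference of $\phi_1$ and $\phi_2$.

Suppose that links do not connect all the sectors. Then some doublet $L_\alpha$ forms an isolated sector. It is a charged lepton mass eigenstate, and $K$ is block diagonal. Since $h$ has a definite charge, either no entry of $f$ involves $\alpha$ or every entry does. In the first case $\nu_\alpha$ does not mix. In the second, only the entries $M_{\alpha\beta}=M_{\beta\alpha}$ with $\beta\ne\alpha$ survive, and two masses are equal. Both cases are excluded. The connected cases are as follows.

With one sector, $f$ is arbitrary. Either all three $e^c$ couple to the same Higgs doublet, which is the Zee–Wolfenstein model, or they split as $2+1$, which is the Nomura–Yagyu model.

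With two sectors $A=\{L_1,L_2\}$ and $B=\{L_3\}$, we may take one link to couple to $A$ through $\phi_1$ and to $B$ through $\phi_2$. If $2q\ne0$, every other $e^c$ is a link of the same kind, or couples only to $A$ through $\phi_2$, or couples only to $B$ through $\phi_1$. Let $(n_A,n_{AB},n_B)$ count the fields coupling to $A$ only, to both, and to $B$ only. Connectedness and $\det m\neq0$ require $n_{AB}\ge1$ and $n_B\le1$, leaving five patterns. If $2q=0$, a link may also have $\phi_1$ and $\phi_2$ interchanged. This adds one pattern, with two links of one kind and one of the other. In each pattern $f$ couples either $AA$ or $AB$, giving twelve models.

With three sectors, the charges form a progression of step $q$. The three pair sums are distinct, so $f$ has a single entry. Two of the $e^c$ must be links joining $L_1$ to $L_2$ and $L_2$ to $L_3$. The resulting patterns are all realized by the charges

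$$L:(-1,0,1),\qquad e^c:(1,0,Q),\qquad \phi_1:0,\qquad\phi_2:-1,\qquad Q=2,1,0,-1 . \tag{6}$$

After rotating $e^c$ fields of equal charge,

$$m=\begin{pmatrix}x&0&p_1\\ y&z&p_2\\ 0&u&p_3\end{pmatrix}, \tag{7}$$

where $x,z$ come from $\phi_1$ and $y,u$ from $\phi_2$. For $Q=2,1,0,-1$ the third column contains only $p_1$ (from $\phi_2$), $p_2$ (from $\phi_2$), $p_2$ (from $\phi_1$) or $p_3$ (from $\phi_1$), respectively. We call these patterns *chains*. The reflection $L_1\leftrightarrow L_3$, $\phi_1\leftrightarrow\phi_2$ sends $Q\to1-Q$. Hence there are four chains with $f_{12}\neq0$ and two with $f_{13}\ne0$. If the charges are taken modulo 3, $Q=2$ allows $p_1$ and $p_3$ together. In this $Z_3$ *ring* the three choices of $f$ are equivalent.

Let $P$ be the number of real parameters left in Eq. (2) once the charged lepton masses are fixed. The pair $N_{1,2}$ contains $P_\ell$ parameters. This is twice the number of allowed entries, minus the dimension of the group of rotations among lepton fields of equal charge, plus one for lepton number. If $f$ has $k$ entries, $\kappa f$ adds $2k-1$ parameters and $t$ adds one, so $P=P_\ell+2k-3$. The Zee–Wolfenstein model is the exception, since there $t$ and all phases can be absorbed.

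| Sectors | Pattern | $P_\ell$ | $P$ | Models |
|---|---|---|---|---|
| 1 | Zee–Wolfenstein | 3 | 3 | 1 |
| 1 | Nomura–Yagyu | 5 | 8 | 1 |
| 2 | (0,3,0), (0,2,1), (2,1,0), (1,1,1) | 5 | 4 ($AA$), 6 ($AB$) | 8 |
| 2 | (1,2,0) | 7 | 6 ($AA$), 8 ($AB$) | 2 |
| 2 | two kinds of link | 9 | 8 ($AA$), 10 ($AB$) | 2 |
| 3 | chains | 5 | 4 | 6 |
| 3 | $Z_3$ ring | 7 | 6 | 1 |

*There are thus 21 models, of which one has three parameters and ten have four.* The models of Refs. [10] and [11] belong to the third row.

*In ten of the 21 models the largest neutrino mass equals the sum of the other two.* These are the two one-sector models, the six $AA$ models and the two chains with $f_{13}\ne0$.

To see this, choose a basis in which $f$ has a single entry. In each of these models the corresponding $2\times2$ block of $K$ is Hermitian, because that block of $N_2N_1^\dagger$ vanishes. A unitary rotation diagonalizes the block and changes $f$ only by a phase. By Eq. (3), all diagonal entries of $M$ then vanish. Such a matrix can be made real by rephasing, and its eigenvalues sum to zero, which proves the claim.

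The "zero sum" condition [16], known for the Zee–Wolfenstein and Babu–Julio matrices, therefore holds for arbitrary complex couplings in all ten models. It gives $\sum m_\nu=2m_{\max}\ge2|\Delta m^2_{\rm atm}|^{1/2}\approx0.1$ eV, in particular for the Nomura–Yagyu model.

We turn to the four-parameter models. In the chains, rephasing makes all five entries of Eq. (7) positive. In the four $AA$ models, a rotation within $A$ sets $H_{13}=0$, and rephasing makes $H$ real. For $a,b\in A$ one has $K_{3a}=H_{3a}$, so in units of $\kappa f_{12}$

$$M_{33}=M_{23}=0,\qquad M_{13}=-H_{23}. \tag{8}$$

In the patterns (0,3,0) and (0,2,1), $A$ couples only to $\phi_1$. Hence $K_{ab}=-tH_{ab}$, and

$$M_{11}=-M_{22}=2tH_{12},\qquad M_{12}=-t(H_{11}-H_{22}). \tag{9}$$

In (2,1,0) and (1,1,1), the single link is a column $(0,z,u)^T$ of $m$. Hence $K_{ab}=H_{ab}-(1+t)|z|^2\delta_{a2}\delta_{b2}$, and

$$M_{22}=-M_{11}=2H_{12}. \tag{10}$$

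In all ten models $H$ and $M$ are real, so CP is conserved and inverted ordering is ruled out.

*The six four-parameter models that obey the zero sum condition are ruled out for normal ordering as well.* Their $M$ is real and traceless. Up to a real factor its eigenvalues are $1-\eta$, $1+\eta$ and $-2$, so we can write

$$M=1-3nn^T+\eta S,\qquad \|S\|=1, \tag{11}$$

where $n$ is the unit eigenvector of $\nu_3$. Since $\Delta m^2_{21}/\Delta m^2_{31}=4\eta/(3+2\eta-\eta^2)$, Eq. (5) gives $\eta<0.026$.

Let $\tau$ and $\mu$ be the unit eigenvectors of $H$ for the tau and the muon. Then Eq. (5) requires $0.636<|n\cdot\tau|<0.745$. For $i\neq j$,

$$\hat H_{ij}\equiv\frac{H_{ij}}{m_\tau^2-m_e^2}=\tau_i\tau_j+\epsilon\,\mu_i\mu_j,\qquad \epsilon=\frac{m_\mu^2-m_e^2}{m_\tau^2-m_e^2}<0.0036 . \tag{12}$$

The last term is at most 0.0018 in size. Since $H_{13}=0$ in all six models, $|\tau_1\tau_3|\le0.0018$. There are three cases.

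(i) For Eq. (9), direct substitution gives ${\rm tr}(MH)=0$, that is, $\sum_\alpha m_\alpha^2M_{\alpha\alpha}=0$ in the flavor basis. As $\|M\|=2$, this forces $|M_{\tau\tau}|<0.008$. But Eq. (11) gives $|M_{\tau\tau}|\ge3(0.405)-1-\eta>0.18$.

(ii) For Eq. (10), the conditions $M_{33}=M_{23}=0$ give

$$0.569<|n_3|<0.585,\qquad |n_2|<0.016,\qquad 0.81<|n_1|<0.822 .$$

From $0.636<|n\cdot\tau|\le0.822|\tau_1|+0.586$ we get $|\tau_1|>0.06$, and so $|\tau_3|<0.03$. Then $|n\cdot\tau-n_1\tau_1|<0.034$, which gives $0.73<|\tau_1|<0.962$ and $|\tau_2|>0.27$. By Eq. (12), $|\hat H_{12}|>0.19$ and $|\hat H_{23}|<0.032$.

On the other hand, $|M_{13}|$ is the length of the third column of $M$, so it is at least $1-\eta$. Eqs. (8) and (10) then give $|H_{23}/H_{12}|=2|M_{13}/M_{22}|\ge1-\eta$, a contradiction.

(iii) For the chains with $f_{13}\neq0$ we may take $Q=2$ or $1$. The diagonal of $M$ vanishes, and

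$$(M_{12},M_{23},M_{13})\propto(tzu,\ xy,\ p_1^2-tx^2-u^2). \tag{13}$$

By Eq. (11), $|3n_i^2-1|\le\eta$, so $n_i^2<0.342$. Each off-diagonal $M_{ij}$ has the sign of $-n_in_j$ and a size between $1-2\eta$ and $1+2\eta$. The entries of $H$ are non-negative, so by the Perron–Frobenius theorem we may take all $\tau_i\ge0$.

If $p_1^2<tx^2+u^2$, then $n_2$ is opposite in sign to $n_1$ and $n_3$. Hence $|n\cdot\tau|\le0.585\max(\tau_1+\tau_3,\tau_2)<0.59$, which is too small.

If $p_1^2>tx^2+u^2$, we use the fact that every $2\times2$ minor of $m$ is at most $m_\mu m_\tau$. This gives $zu<zp_1<0.060\,m_\tau^2$. We also have $xy<1.11\,tzu$, $z\le m_\tau$ and $p_1yu=m_em_\mu m_\tau$, so

$$(xy)^3<1.11\,(p_1y)\,z\,(p_1yu)\le1.11\,m_em_\mu^2m_\tau^3 ,$$

and $xy<0.011\,m_\tau^2$. Evaluating $H$ on the vector $(1,1,1)$ gives

$$(\tau_1+\tau_2+\tau_3)^2\le\frac{{\rm tr}H+2xy+2zu}{m_\tau^2}<1.146 .$$

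Thus $(n\cdot\tau)^2<0.342\times1.146<0.40$, again in conflict with Eq. (5). This completes the exclusion.

Only the four chains with $f_{12}\ne0$ remain. In Eq. (6) they correspond to charge $+1$ for $h$. The cubic term in Eq. (1) is then invariant, and a soft $\phi_1^\dagger\phi_2$ term removes the Goldstone boson. Eqs. (3) and (7) give the new mass matrix

$$M=a\begin{pmatrix}t&b&-c\\ b&1&0\\ -c&0&0\end{pmatrix},\qquad b=\frac{t(z^2-x^2)-y^2+\Delta}{2xy},\qquad c=\frac{zu}{2xy}. \tag{14}$$

Here $a=2\kappa f_{12}xy$, and $\Delta=p_1^2,\,-p_2^2,\,tp_2^2,\,0$ for $Q=2,1,0,-1$. The eigenvalues $a\lambda$ and their eigenvectors are given by

$$\lambda^3-(1+t)\lambda^2+(t-b^2-c^2)\lambda+c^2=0,\qquad \Big(1,\ \frac{b}{\lambda-1},\ -\frac c\lambda\Big). \tag{15}$$

When $p_i$ is small, its main role is to supply the electron mass. Neglecting it,

$$m_\mu^2+m_\tau^2=x^2+y^2+z^2+u^2,\qquad m_\mu^2m_\tau^2=x^2z^2+x^2u^2+y^2u^2 . \tag{16}$$

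The eigenvector of $H$ for the lepton $\alpha$ is then $\big(xy/(m_\alpha^2-x^2),\,1,\,zu/(m_\alpha^2-u^2)\big)$. The entries of $V$ are the scalar products of the two sets of normalized eigenvectors. The numbers below follow from these formulas by direct arithmetic.

A sample solution is

$$(x,y,z,u)=(135.1,\ 1190.4,\ 1315.6,\ 50.5)\ {\rm MeV},\qquad t=1.095,\qquad a=20.2\ {\rm meV}. \tag{17}$$

Depending on $Q$, we take $p_1=1.596$, $p_2=14.06$ or $p_3=0.540$ MeV. The charged lepton masses are then 0.511, 105.7 and 1777 MeV, with eigenvectors

$$e=(0.3202,-0.0363,0.9467),\quad \mu=(0.9460,-0.0417,-0.3216),\quad \tau=(0.0512,0.9985,0.0210).$$

For $\Delta=0$ one finds $b=1.42452$, $c=0.20656$ and $\lambda=0.04026,\,-0.42698,\,2.48172$. Therefore

$$(m_1,m_2,m_3)=(0.81,\ 8.63,\ 50.13)\ {\rm meV},\qquad
V=\begin{pmatrix}0.8250&0.5453&0.1486\\ -0.4891&0.5571&0.6711\\ 0.2832&-0.6263&0.7263\end{pmatrix}, \tag{18}$$

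where $\nu_2$ has the opposite CP parity to $\nu_1$ and $\nu_3$. The observables are

$$\begin{aligned}&\Delta m^2_{21}=7.37\times10^{-5}\ {\rm eV}^2,\qquad \Delta m^2_{31}=2.512\times10^{-3}\ {\rm eV}^2,\\ &s_{12}^2=0.304,\qquad s_{13}^2=0.0221,\qquad s_{23}^2=0.461,\qquad\delta=0 .\end{aligned} \tag{19}$$

The first five are within $1\sigma$ of Eq. (4), and $\delta=360^\circ$ is within $3\sigma$.

Restoring $p_i$ shifts $b$ by less than $7\times10^{-4}$ and rotates the charged lepton eigenvectors by less than $10^{-4}$. It changes $\Delta m_{21}^2$ by at most 0.3%, $s_{12}^2$ by less than 0.001 and $s_{13}^2$ by less than $10^{-4}$. The fit therefore holds for all four values of $Q$.

*Exactly four Abelian Zee models with $P\le4$ survive, and four is the smallest possible number of parameters.* Since four parameters describe five measured quantities, the agreement of $\theta_{23}$ is a test that the models pass. The solution needs no delicate cancellation: the two vacuum values are nearly equal, and the numerator of $b$ is about a quarter of its largest term.

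The weak point of this solution is $\delta=0$, which lies near the edge of the range in Ref. [1]. The later fit [14] has its minimum at $\delta=1.08\pi$. A phase near $\pi$ is obtained by reducing the $U(1)$ of Eq. (6) to $Z_3$. We set the one physical phase of this ring model to zero, which leaves five parameters. Eq. (14) then holds with $\Delta=p_1^2$ and the additional entries

$$M_{23}=M_{32}=-ad,\qquad d=\frac{t\,p_1p_3}{2xy}. \tag{20}$$

The eigenvalues and eigenvectors are now given by

$$\lambda^3-(1+t)\lambda^2+(t-b^2-c^2-d^2)\lambda+c^2+td^2-2bcd=0,$$
$$\big(\lambda(\lambda-1)-d^2,\ \ b\lambda+cd,\ \ c(1-\lambda)-bd\big).$$

We choose $t=0.810776$, $a=24.24$ meV and

$$(x,y,z,u,p_1,p_3)=(1.14,\ 1190.9,\ 1318.8,\ 0.741,\ 105.64,\ 1.80)\ {\rm MeV}. \tag{21}$$

The charged lepton masses are again 0.511, 105.7 and 1777 MeV, with

$$e=(-0.0170,-0.0003,0.9999),\quad\mu=(0.9999,-0.0004,0.0170),\quad\tau=(0.0004,1.0000,0.0003).$$

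Here $b=1.1213$, $c=0.3599$, $d=0.0568$ and $\lambda=0.1121,\,-0.3718,\,2.0705$, so that

$$(m_1,m_2,m_3)=(2.72,\ 9.01,\ 50.19)\ {\rm meV},\qquad
V=\begin{pmatrix}0.825&0.545&-0.150\\ -0.316&0.664&0.677\\ 0.468&-0.512&0.720\end{pmatrix}. \tag{22}$$

The observables are

$$\begin{aligned}&\Delta m^2_{21}=7.38\times10^{-5}\ {\rm eV}^2,\qquad \Delta m^2_{31}=2.511\times10^{-3}\ {\rm eV}^2,\\ &s_{12}^2=0.303,\qquad s_{13}^2=0.0224,\qquad s_{23}^2=0.470,\qquad\delta=180^\circ .\end{aligned} \tag{23}$$

All six are within $1\sigma$ of Eq. (4), with as many parameters as the matrix of Ref. [8]. The price is a cancellation of two parts in a thousand in the numerator of $b$.

The mass sums of the two solutions are 0.060 eV and 0.062 eV, both below the bound of Ref. [3]. The effective masses for neutrinoless double beta decay are $|m_{ee}|=0.9$ meV and 0.3 meV, and the beta decay mass is about 9 meV in both. A signal of $|m_{ee}|$ at the 10 meV level would exclude both solutions.

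Flavor changing interactions need not spoil these fits. Quarks can be taken neutral under the symmetry, so that they couple to $\phi_1$ alone. The lepton couplings of the heavy doublet are $(N_2-tN_1)/(v\sqrt t)$, at most about $10^{-2}$. If the new scalars have mass $M_S$, the amplitudes for $\mu\to e\gamma$ and similar processes fall as $1/M_S^2$, up to logarithms. The neutrino masses of Eq. (17) require only $f_{12}\mu_h/M_S^2\sim5\times10^{-9}\ {\rm GeV}^{-1}$. This allows, for example, $M_S\sim10^3$ TeV with $\mu_h\sim10^2$ TeV and $f_{12}\sim0.05$, where the rare decays are negligible. Eq. (21) requires a value about 140 times larger, which is reached with $\mu_h\sim M_S\sim10^2$ TeV and $f_{12}\sim0.07$.

To summarize, the Zee–Wolfenstein model is one of 21 Abelian Zee models, and its mass sum rule is shared by nine others. Among those with at most four parameters, only the four chains of Eq. (14) are compatible with the ranges used here. They require conserved CP and normal ordering, so a discovery of leptonic CP violation would exclude every Abelian Zee model with $P<6$. We have not shown that our sample solutions are unique, and the models with $P\ge6$ other than the $Z_3$ ring remain to be fitted to present data.

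**References**

[1] I. Esteban et al., JHEP 12 (2024) 216, arXiv:2410.05380; NuFIT 6.1 (2025), www.nu-fit.org; arXiv:2601.09791.

[2] JUNO Collaboration, arXiv:2511.14593. We use the 207.2-day update, as quoted in S. K. Kang and R. Kumar, arXiv:2611.41339.

[3] W. Elbers et al. (DESI Collaboration), arXiv:2503.14744.

[4] A. Zee, Phys. Lett. B 93, 389 (1980).

[5] J. Herrero-García, T. Ohlsson, S. Riad and J. Wirén, arXiv:1701.05345; J. Heeck and A. Thapa, arXiv:2303.13383.

[6] L. Wolfenstein, Nucl. Phys. B 175, 93 (1980).

[7] Y. Koide, hep-ph/0104226; P. H. Frampton, M. C. Oh and T. Yoshikawa, Phys. Rev. D 65, 073014 (2002).

[8] X.-G. He, "Is the Zee model neutrino mass matrix ruled out?", hep-ph/0307172.

[9] X.-G. He and S. K. Majee, arXiv:1111.2293.

[10] K. S. Babu and J. Julio, arXiv:1310.0303.

[11] R. Primulando, J. Julio and P. Uttayarat, arXiv:2201.01960.

[12] T. Nomura and K. Yagyu, arXiv:1905.11568.

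[13] T. Nomura and H. Okada, arXiv:2412.18095; H. Jin, T. Nomura and H. Okada, arXiv:2605.23202.

[14] "Global fit analysis of neutrino oscillations in the JUNO era", arXiv:2612.18488.

[15] P. M. Ferreira and J. P. Silva, arXiv:1012.2874.

[16] X.-G. He and A. Zee, Phys. Rev. D 68, 037302 (2003).
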